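\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.} }
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Im}{\operatorname{Im}}

\title[The null geodesic criterion on AdS spaces]{The null geodesic criterion for bulk reconstruction on asymptotically anti-de Sitter spaces}
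\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider normalizable Klein--Gordon fields on asymptotically anti-de Sitter spacetimes. We show that their boundary values on an open set control them in a bulk region, modulo a lower order term, if and only if the reflected null geodesics through the region reach that set, locally uniformly. This proves the criterion proposed by Bousso, Freivogel, Leichenauer, Rosenhaus and Zukowski, for time-dependent metrics and all masses above the Breitenlohner--Freedman bound, and identifies the optimal Sobolev norm. The classical geometric control condition never holds in this setting, because some null geodesics remain in the boundary forever. We treat these with a Hankel multiplier and an extended flow governed by their Jacobi fields. As an application we characterize the existence of smearing kernels.
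\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bulk reconstruction}

Let $\Omega$ be a compact Riemannian manifold with boundary. Solutions of the Dirichlet wave equation on $\rr\times\Omega$ are called \emph{observable} from an open set $O\subset\rr\times\p\Omega$ if their energy satisfies
\begin{equation}\label{e:blr}
E(u)\le C\|\p_nu\|_{L^2(O)}^2 .
\end{equation}
Bardos, Lebeau and Rauch \cite{BLR} proved \eqref{e:blr} when every generalized ray meets $O$ at a non-diffractive point, that is, at a point where the ray would leave $\Omega$ if it were continued freely. This condition is essentially necessary \cite{BG}. For potentials that blow up like the inverse square of the distance to $\p\Omega$, Enciso--Shao--Vergara \cite{ESV} obtained observability from the whole boundary of a ball, for a range of coupling constants. See \cite{JS,We,dHKT} for recent work on singular and degenerate equations of this type.

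In the AdS/CFT correspondence the analogous problem is called \emph{bulk reconstruction}. A normalizable Klein--Gordon field $\phi$ on an asymptotically anti-de Sitter (AdS) spacetime has a rescaled value at the conformal boundary, and one wants to recover $\phi$ from it. On exact AdS, Hamilton--Kabat--Lifschytz--Lowe \cite{HKLL} did so with an explicit smearing kernel. Bousso--Freivogel--Leichenauer--Rosenhaus--Zukowski \cite{BFLRZ} found that reconstruction from part of the boundary can be discontinuous. Guided by \cite{BLR} and by mode computations, they proposed a general test for continuity: every null geodesic in the bulk region should reach the boundary region. They asked for a rigorous version of this criterion, and left open which norm to put on the boundary data. Leichenauer--Rosenhaus \cite{LR} examined the related proposal that a smearing kernel exists exactly when all null geodesics reach the boundary.

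The closest rigorous results on asymptotically AdS spaces are the Carleman estimates of Holzegel--Shao \cite{HS}, McGill--Shao \cite{MS} and Chatzikaleas--Shao \cite{CS}. They yield unique continuation to a neighborhood of the boundary, provided the boundary region satisfies a null convexity condition.

The criterion is not an instance of the theorem of \cite{BLR}, nor of an extension of it to singular potentials. The conformal boundary is totally geodesic, so its null geodesics are generalized rays with no non-diffractive point. Thus the hypothesis of \cite{BLR} fails for \emph{every} region $O$. The conclusion fails too: on exact AdS with the conformal mass, where the equation is a smooth Dirichlet wave equation, \eqref{e:blr} is false even if the whole boundary is observed. The same rays cause the loss of derivatives in the decay estimates of \cite{HLSW}. The main task of this paper is to understand what the boundary sees of the waves that follow them.

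\subsection{Main results}

Let $(X,g)$ be an asymptotically AdS spacetime of dimension $d+1\ge3$, with boundary $Y$ and interior $X^\circ$. Near $Y=\{x=0\}$,
\begin{equation}\label{e:metric}
g=x^{-2}\hat g,\qquad \hat g=-dx^2+k(x),
\end{equation}
where $k(x)$ is a smooth family of Lorentzian metrics on $Y$. We assume throughout that $\hat g$ is globally hyperbolic with a compact Cauchy surface and that $\p_xk(0)=0$; see Hypothesis \ref{hyp}. No symmetry or analyticity is required. We fix a Cauchy time function $t$, put $X_T=\{|t|\le T\}$, and define Sobolev spaces using $\hat g$.

For $\nu>0$ we consider the equation $(\square_g+\nu^2-\frac{d^2}4)\phi=0$, and write it as $Pu=0$ for $u=x^{(1-d)/2}\phi$. Let $\cE$ be the space of \emph{finite energy solutions}, those in the closure $\dot H^1_\loc(X)$ of $C_c^\infty(X^\circ)$ in $H^1_\loc(X)$. They have a distributional boundary value
\[
\gamma_+u=(x^{-\nu-\frac12}u)|_Y=(x^{-\nu-\frac d2}\phi)|_Y .
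\]
We call a solution \emph{smooth} if $x^{-\nu-1/2}u\in C^\infty(X)$. A \emph{light ray} is a maximal null geodesic of $\hat g$ that passes through $X^\circ$ and is continued by reflection at $Y$.

\begin{definition}
Let $\cU\subset X$ and $O\subset Y$ be open. We say that $O$ \emph{captures} $\cU$ if for each compact $B\subset\cU$ there is a compact $K\subset O$ such that every light ray meeting $B$ meets $K$.
\end{definition}

If $\cU\subset X^\circ$, this says simply that every light ray meeting $\cU$ meets $O$, since hitting $O$ is an open condition. The region $\cU$ may also reach the boundary. Even then, the definition does not involve the null geodesics contained in $Y$.

\begin{theorem}\label{t:main}
For every $\nu>0$ the following are equivalent.
\begin{enumerate}
\item $O$ captures $\cU$.
\item For each $\psi\in C_c^\infty(\cU)$ there are $\chi\in C_c^\infty(O)$ and $C,T>0$ such that
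\begin{equation}\label{e:main}
\|\psi u\|_{H^1(X)}\le C\|\chi\gamma_+u\|_{H^{(1-\nu)/2}(Y)}+C\|u\|_{L^2(X_T)},\qquad u\in\cE .
\end{equation}
\item For each $\psi\in C_c^\infty(\cU)$, an estimate of the form \eqref{e:main} holds for smooth solutions with some $C^N$ norm of $\chi\gamma_+u$ on the right.
\end{enumerate}
On exact AdS with $\cU=X$, the exponent $\frac{1-\nu}2$ cannot be lowered, whatever $O$ is.
\end{theorem}

This follows from a regularity theorem, valid for the distributional Dirichlet solutions of \S\ref{ss:sol}.

\begin{theorem}\label{t:reg}
Suppose that $O$ captures $\cU$. Let $s\in\rr$ and let $u$ be a Dirichlet solution with $\gamma_+u\in H^s_\loc(O)$. Then
\[
u\in H^{s+\nu+\frac12}_\loc(\cU\cap X^\circ),\qquad \gamma_+u\in H^s_\loc(\cU\cap Y),
\]
and near each point of $\cU\cap Y$ the solution is $L^2$ in $x$ with values in $H^{s+(\nu+1)/2}(Y)$.
\end{theorem}

So the boundary null geodesics cost $\nu/2$ derivatives, and only for the bulk norm near $Y$. Nothing is lost in passing from one part of the boundary to another.

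For the whole spacetime the lower order term can be removed. Put $\cN=\{u\in\cE:\gamma_+u=0\text{ on }O\}$. A \emph{smearing kernel} for $p\in X^\circ$ is a compactly supported distribution $\mathcal K_p$ on $Y$ such that $u(p)=\langle\mathcal K_p,\gamma_+u\rangle$ for all smooth solutions.

\begin{theorem}\label{t:global}
\begin{enumerate}
\item If $O$ captures $X$, then $\cN$ is a finite dimensional space of smooth solutions, and there are $\chi\in C_c^\infty(O)$ and $C>0$ such that
\[
\inf_{u'\in\cN}\|u-u'\|_{H^1(X_1)}\le C\|\chi\gamma_+u\|_{H^{(1-\nu)/2}(Y)},\qquad u\in\cE .
\]
If in addition $g$ is static, then $\cN=\{0\}$.
\item All points of $X^\circ$ have smearing kernels supported in a common compact subset of $O$ if and only if $O$ captures $X$ and $\cN=\{0\}$.
\end{enumerate}
\end{theorem}

For static metrics this gives a purely geometric criterion for smearing kernels, as proposed in \cite{LR}. For time-dependent metrics we do not prove that $\cN=\{0\}$; the theorem says that reconstruction is Lipschitz stable as soon as it is unique.

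On exact AdS, each light ray meets $Y=\rr\times\mathbb S^{d-1}$ in an orbit of the map $(t,\omega)\mapsto(t+\pi,-\omega)$. Hence $O$ captures $X$ precisely when it meets every orbit. Such an $O$ can be a union of tiny balls far apart in time, so capturing is much less restrictive than null convexity.

\subsection{Method of proof, bibliographical remarks}

Our method is related to the one used by Enciso--Uhlmann--Wrochna \cite{EUW} to study the Dirichlet-to-Neumann map. They diagonalize the normal part of $P$ with the Hankel transform $\cH_\nu$. The bulk equation then becomes a family of Klein--Gordon equations on $Y$ with mass $\xi$, the boundary value becomes a weighted integral in $\xi$, and the Taylor coefficients of the metric act through Hankel multipliers of mixed orders. Our multiplier below resembles these. We use this picture to explain the exponent formally, but none of the theorems of \cite{EUW}.

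Near the null covectors of $Y$ the $x^2$ term of the metric cannot be treated as a perturbation, and we keep it in the principal part. The multiplier $\cH_0\xi^\nu\cH_\nu$ is a fractional derivative in $\rho=x^2$. After applying a regularized version of it, the equation is of first order in the variable $\sigma$ dual to $\rho$, and $\gamma_+u$ is the flux through $\sigma=\infty$. Over a null geodesic of $Y$, $\sigma$ solves the Riccati equation of the normal Jacobi fields, and it crosses $\infty$ \emph{transversally} at their zeros. Capturing forces every such field to vanish somewhere over $O$. One positive commutator estimate then carries regularity from $O$ along all these trajectories.

Several other ingredients are borrowed. Fourier analysis in $x^2$ was introduced for even metrics by Vasy \cite{V2}, and we quote his well-posedness and propagation theorems \cite{V1}. The role of the Jacobi equation for geodesics close to $Y$ was recognized in \cite{HS,MS,CS}. The odd Taylor terms of the metric are not smooth in $\rho$, and we smooth them at a frequency-dependent scale, in the spirit of \cite{Sm}. The compactness and uniqueness arguments in \S\ref{s:apps} follow \cite{BLR}, and the necessity proof makes rigorous the geometric optics argument of \cite{BFLRZ}.

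\subsection{Structure of the paper}

Section \ref{s:prelim} collects facts on light rays and solutions, and explains the exponent by a formal computation. Section \ref{s:hankel} introduces the Hankel multiplier and proves the commutator identity. Theorem \ref{t:reg} is proved in Section \ref{s:prop}, and Theorems \ref{t:main} and \ref{t:global} in Section \ref{s:apps}.

\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotically AdS spacetimes}\label{ss:rays}

Let $X$ be connected, let $x$ be a boundary defining function, and let $\hat g=x^2g$ be a smooth metric on $X$ of signature $(+,-,\dots,-)$. We assume that \eqref{e:metric} holds in a collar over each compact part of $Y$.

\begin{hypothesis}\label{hyp}
$(X,\hat g)$ is globally hyperbolic with time-like boundary and has a compact Cauchy surface. Moreover $\p_xk(0)=0$.
\end{hypothesis}

This is the setting of \cite{EUW}, and the last condition holds for Einstein metrics. By \cite{AFS} there is a proper temporal function $t$ whose level sets are Cauchy surfaces. In the collar, null geodesics are the Hamilton trajectories of $\xi^2+r$ in its zero set, where
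\[
r(x,y,\eta)=-k(x)^{-1}(\eta,\eta)=r_0(y,\eta)+x^2r_1(y,\eta)+O(x^3).
\]
Allow $x<0$ and replace $r$ by $r(|x|,y,\eta)$. The Hamilton field is then $C^1$. It leaves $\{x=\xi=0\}$ invariant and reduces there to $H_{r_0}$. Folding the other trajectories by $x\mapsto|x|$ gives the light rays. Hence light rays depend continuously on their initial data, meet $Y$ transversally at covectors with $r_0<0$, and never become geodesics of $Y$. The function $t$ takes each real value once on every light ray and on every maximal null geodesic of $Y$.

\begin{lemma}\label{l:jacobi}
Let $q\in T^*Y\setminus0$ satisfy $r_0(q)=0$, and put $\gamma(s)=\exp(sH_{r_0})q$. Let $B$ be a neighborhood in $X$ of the base point of $q$. Suppose that every light ray meeting $B$ meets the compact set $K\subset Y$.
\begin{enumerate}
\item Given a compact segment of $\gamma$, every null covector with $x>0$ small and $(y,\eta)$ close to the segment lies on a light ray that meets $B$.
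\item Every real solution $J\not\equiv0$ of $J''+4r_1(\gamma(s))J=0$ vanishes at some $s$ for which $\gamma(s)$ lies over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the covectors in (1), $\xi^2=-r$ is small, so the claim follows from continuity of the flow.

For (2), note that the linearized flow in $(x,\xi)$ along $\gamma$ is $x'=2\xi$, $\xi'=-2r_1x$. Take the trajectory with initial data $(x,\xi)=\epsilon(J(0),\frac12J'(0))$ and $(y,\eta)=q+O(\epsilon^2)$, the correction being chosen so that $\xi^2+r=0$. As $\epsilon\to0$ we have $x/\epsilon\to J$ and $(y,\eta)\to\gamma$, uniformly on compact intervals. Choose a compact interval $I$ at whose ends $t\circ\gamma$ lies strictly on opposite sides of $t(K)$. For small $\epsilon$ the corresponding light ray meets $B$, so it meets $K$. Since $t$ is monotone along it, this happens at some $s_\epsilon\in I$. Any limit point of $s_\epsilon$ has the required property.
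\end{proof}

\subsection{Klein--Gordon operator}

Multiply $u$ by a smooth positive function equal to $(\det k(x)/\det k(0))^{1/4}$ near $Y$. This affects neither $\gamma_+u$ nor any of our statements. In the collar the operator becomes
\begin{equation}\label{e:P}
P=N_\nu+R(x),\qquad N_\nu=-\p_x^2+(\nu^2-\tfrac14)x^{-2},\qquad R(x)=\dv\big(k(x)^{-1}d\,\cdot\,\big)+V(x,y).
\end{equation}
Here $\dv$ and all $L^2$ products on $Y$ refer to the volume of $k(0)$. The potential $V$ is real, and it is smooth because $\p_xk(0)=0$. The principal symbol of $R(x)$ is $r$.

\subsection{Dirichlet problem}\label{ss:sol}

A \emph{Dirichlet solution} is a distribution $u$ on $X^\circ$ with $Pu=0$ that belongs, locally near each point of $Y$, to $\dot H^1(\rr_+;H^M(Y))$ for some $M\in\rr$. The dot indicates vanishing at $x=0$.

Let $\dot H^{1,m}$ be the local space of distributions having $m$ derivatives tangent to $Y$ in $\dot H^1_\loc(X)$. It corresponds to $H^{1,m}_{0,\mathrm b,\loc}$ of \cite{V1} under our rescaling. Over $X^\circ$ it equals $H^{m+1}_\loc$, and $\dot H^{1,-1}\subset L^2_\loc(X)$. Every Dirichlet solution lies locally in some $\dot H^{1,m}$. We use the following results.

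\begin{theorem}[{Vasy \cite[\S1]{V1}}]\label{t:vasy}
The forward and backward Dirichlet problems for $P$ are uniquely solvable. The solution operators $E_\pm$ are continuous from $H^m_c(X^\circ)$ to $\dot H^{1,m}$ for all $m$, and from $L^2_c(X)$ to $\dot H^{1,0}$. If $u\in\dot H^{1,m'}$ for some $m'$, and $m\le\infty$, then outside the singularities of $Pu$ the b-wave front set of $u$ relative to $\dot H^{1,m}$ is a union of maximally extended generalized broken bicharacteristics.
\end{theorem}

By \S\ref{ss:rays}, the generalized broken bicharacteristics through interior points are the light rays. We obtain three consequences.
\begin{itemize}
\item[(V1)] If a Dirichlet solution is microlocally $H^m$ at one interior point of a light ray, then it is so at all of them.
\item[(V2)] Put $E=E_+-E_-$. If $F$ has compact support in $X^\circ$, then $EF\in\dot H^{1,\infty}$ near each point of $Y$ missed by the light rays through the wave front set of $F$.
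\item[(V3)] $\cE$ is a Hilbert space with norm $\|u\|_{H^1(X_1)}$, and this norm controls $\|u\|_{H^1(X_T)}$ for each $T$. To see this, apply $E_\pm$ to $[P,\vartheta(t)]u$, where $\vartheta$ is a smooth step function.
\end{itemize}

\subsection{Trace operator}

\begin{lemma}\label{l:exp}
If $u$ is a Dirichlet solution, then $v=x^{-\nu-1/2}u$ is smooth in $x\ge0$ with values in distributions on $Y$. With $f=\gamma_+u=v(0)$,
\begin{equation}\label{e:volterra}
v(x)=f+\frac{x^2}{2\nu}\int_0^1(\tau-\tau^{1+2\nu})(Rv)(\tau x)\,d\tau .
\end{equation}
For each $l$ there is $M_l$ such that, locally and for every $M$, the norm of $v$ in $C^l_xH^{M-M_l}_y$ is bounded by that of $u$ in $\dot H^1(\rr_+;H^M)$. In particular $v$ is smooth wherever $u\in\dot H^{1,\infty}$.
\end{lemma}

\begin{proof}
The equation reads $((x\p_x-\frac12)^2-\nu^2)u=x^2Ru$, and $u=O(x^{1/2})$ in $H^M$. Suppose $u=O(x^\mu)$ in some Sobolev space, with $\mu\ge\frac12$. Variation of constants gives
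\[
u=c_+x^{\frac12+\nu}+c_-x^{\frac12-\nu}+O(x^{\mu+\frac32})
\]
with the loss of two derivatives in $y$. The bound $u=O(x^{1/2})$ forces $c_-=0$. After finitely many steps $v$ is continuous up to $x=0$. It solves $v''+(2\nu+1)x^{-1}v'=Rv$, which integrates to \eqref{e:volterra} and to $v'(x)=x\int_0^1\tau^{1+2\nu}(Rv)(\tau x)\,d\tau$. The last formula gains one $x$-derivative at a time, each at the cost of two $y$-derivatives.
\end{proof}

\begin{lemma}\label{l:cacc}
If a Dirichlet solution is in $L^2_xH^m_y$ near a point of $Y$, then it is in $\dot H^1(\rr_+;H^{m-1})$ near that point, with a corresponding estimate.
\end{lemma}

\begin{proof}
Let $A$ be a smoothing operator on $Y$ supported near the point, and let $\kappa(x)$ be a cutoff. Pair $N_\nu Au=-ARu$ with $\kappa^2Au$. Hardy's inequality gives
\[
\min(1,4\nu^2)\|\p_x(\kappa Au)\|^2\le\|\kappa'Au\|^2+|\langle ARu,\kappa^2Au\rangle| .
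\]
If $A$ stays in a bounded set of operators of order $m-1$, the right side is bounded by the squared local $L^2_xH^m_y$ norm of $u$. Now let $A$ approximate an arbitrary operator of order $m-1$ supported near the point.
\end{proof}

\subsection{The boundary value in the product case}

This subsection is formal and is not used in the proofs. The Hankel transform $\cH_\nu$ has kernel $(x\xi)^{1/2}J_\nu(x\xi)$ and turns $N_\nu$ into multiplication by $\xi^2$. If $k$ does not depend on $x$, then, as in \cite{EUW},
\[
(\square_{k}+\xi^2)\cH_\nu u=0,\qquad \gamma_+u=\frac{2^{-\nu}}{\Gamma(1+\nu)}\int_0^\infty\xi^{\nu+\frac12}\cH_\nu u\,d\xi .
\]
Waves of small mass $\xi$ therefore leave a faint boundary imprint. Now restore the term $x^2r_1$, which has size $x^2\omega^2$ at tangential frequency $\omega$. When it is confining, the uncertainty principle prevents $\xi$ from being much smaller than $\omega^{1/2}$. A packet at that scale has $\|\gamma_+u\|\approx\omega^{(\nu+1)/2}\|u\|$. This is the exponent in Theorem \ref{t:reg}.

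\section{Hankel multipliers and the boundary flux}\label{s:hankel}

\subsection{A multiplier of mixed orders}

Put $\rho=x^2$, and let $\p_\rho^\nu$ be the one-sided fractional derivative. Sonine's formula \cite[\S12.11]{Wa} says that
\[
\p_\rho^\nu\big(\rho_+^{\nu/2}J_\nu(\xi\sqrt\rho)\big)=(\xi/2)^\nu J_0(\xi\sqrt\rho),\qquad\rho>0 .
\]
So the multiplier $\cH_0(\xi/2)^\nu\cH_\nu$ is the map $u\mapsto x^{1/2}\p_\rho^\nu(x^{\nu-1/2}u)$. We use a version of it that is invertible at low frequencies. For $0<h\le1$ put
\[
D=-ih\p_\rho,\qquad\Lambda=1+iD=1+h\p_\rho ,
\]
and let $\sigma$ be the Fourier variable corresponding to $D$. The function $(1+i\sigma)^\zeta$ is holomorphic in the lower half-plane, so all powers $\Lambda^\zeta$ preserve support in $\{\rho\ge0\}$.

\begin{lemma}\label{l:hardy}
For $w$ supported in $\{\rho\ge0\}$ and $b\in C^\infty((0,\infty))$ we have, in $L^2(d\rho)$ and uniformly in $h$,
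\[
\|\rho^{-\nu/2}w\|\le Ch^{-\nu/2}\|\Lambda^\nu w\|,\qquad
\|\Lambda^\nu(bw)\|\le C\max_{l\le\nu+1}\|(\rho\p_\rho)^lb\|_{L^\infty}\|\Lambda^\nu w\| .
\]
\end{lemma}

\begin{proof}
By scaling we may take $h=1$. Let $n=\lceil\nu\rceil$. Hardy's inequality $\|\rho^{-l}\p_\rho^{n-l}w\|\le C\|\p_\rho^nw\|$ and the Leibniz rule bound $\rho^{-n}\Lambda^{-n}$ and $\Lambda^nb\Lambda^{-n}$ on $L^2(\rr_+)$. Since $\|\Lambda^{i\tau}\|\le e^{\pi|\tau|/2}$, Stein interpolation bounds $\rho^{-\nu/2}\Lambda^{-\nu/2}$ and $\Lambda^\nu b\Lambda^{-\nu}$.
\end{proof}

Fix a Dirichlet solution $u$, with $v$ and $f$ as in Lemma \ref{l:exp}. We work over a bounded part of $Y$. Let $\kappa\in C^\infty(\rr)$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\delta>0$ set
\begin{equation}\label{e:z}
w=\kappa(\rho/\delta)\,\rho_+^\nu\,v(\sqrt\rho),\qquad z=\Lambda^\nu w .
\end{equation}
By Lemma \ref{l:exp}, $z$ is bounded in $L^2(\rr;H^{-N}(Y))$ for some $N$, uniformly in $h$. It is supported in $\{\rho\ge0\}$, and it is $O(h^\infty)$ outside any neighborhood of $[0,2\delta]$.

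\subsection{Symbol spaces}

Let $\cP=(T^*Y\setminus0)\times(\rr\cup\{\infty\})$, with $\theta=1/\sigma$ as the coordinate near $\infty$. Cutting $\cP$ along $\{\sigma=\infty\}$ gives the manifold with boundary
\[
\overline\cP=(T^*Y\setminus0)\times[-\infty,+\infty].
\]
Fix a semiclassical quantization on $Y$ for which real compactly supported symbols give symmetric operators with compactly supported kernels. For $\alpha\in C_c^\infty(\overline\cP)$, let $\Op(\alpha)$ be the Fourier multiplier in $\rho$ whose value at $\sigma$ is the quantization of $\alpha(\cdot,\cdot,\sigma)$.

We also need symbols that depend on $\rho$ and $h$, and are bounded with all derivatives except that each $\rho$-derivative may cost a factor $h^{-3/4}$. We quantize them by the Weyl rule in $(\rho,\sigma)$. After the substitution $\rho=h^{3/4}\rho'$ they form the usual calculus, with parameter $h^{1/4}$ in $(\rho',\sigma)$ and $h$ in $(y,\eta)$. In particular the product formula and the sharp G{\aa}rding inequality hold with errors $O(h^{1/4})$; see \cite[\S\S18.5--18.6]{H} or \cite[Ch.~4]{Z}.

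Given $\alpha$, we always write $\varphi$ for a function in $C_c^\infty(T^*Y\setminus0)$ equal to $1$ near the projection of $\supp\alpha$. A remainder of norm $O(h^c)$ in a computation involving $\Op(\alpha)$ is microlocalized over that projection. It therefore contributes $O(h^c)\|\Op(\varphi)z\|^2+O(h^\infty)$ to a quadratic form in $z$.

\subsection{The transformed equation}

The equation $Pu=0$ is equivalent to
\[
(-4\p_\rho\rho\p_\rho+4\nu\p_\rho+R)(\rho_+^\nu v)=0
\]
for $\rho>0$. This also holds across $\rho=0$, because $\rho^\nu v$ and $\rho\p_\rho(\rho^\nu v)$ tend to zero there. Hence
\begin{equation}\label{e:w}
(4D\rho D+4i\nu hD+h^2R)w=hG,\qquad G=(c_1D+hc_2)(\rho^\nu v),
\end{equation}
where $c_1,c_2$ are smooth functions of $\rho$ supported in $[\delta,2\delta]$.

Write $k(x)^{-1}=k(0)^{-1}+\rho k_1+\rho^{3/2}k_2(\sqrt\rho)$ with $k_2$ smooth. For $|\rho|\le3\delta$ define
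\[
k^\flat=k(0)^{-1}+\rho k_1+\big(1-\kappa(h^{-3/4}\rho)\big)\rho_+^{3/2}k_2(\sqrt\rho),
\]
and cut off the last two terms smoothly for larger $|\rho|$. Let $R^\flat=\dv(k^\flat d\,\cdot\,)$, with principal symbol $r^\flat$. On compact sets of $(y,\eta)$, both $r^\flat$ and $\p_\rho r^\flat$ belong to the symbol class above. Moreover,
\begin{equation}\label{e:rflat}
r^\flat=r_0+O(\delta),\qquad\p_\rho r^\flat=r_1+O(\delta^{1/2})\qquad\text{for }|\rho|\le3\delta,
\end{equation}
uniformly in $h$ and with all derivatives in $(y,\eta)$.

On $\supp w$, the operator $R-R^\flat$ consists of $V$ and of terms whose coefficients $b$ satisfy $(\rho\p_\rho)^l\p_y^jb=O(h^{9/8})$. By Lemma \ref{l:hardy},
\[
R^\sharp:=\Lambda^\nu h^2(R-R^\flat)\Lambda^{-\nu}
\]
acts on $z$ as a semiclassical differential operator on $Y$ with coefficients in $B(L^2(\rr_+))$. These coefficients and their $y$-derivatives are $O(h^{9/8})$. Therefore
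\begin{equation}\label{e:sharp}
\|\Op(\alpha)R^\sharp z\|\le Ch^{9/8}\|\Op(\varphi)z\|+O(h^\infty).
\end{equation}

The identity $\Lambda^\nu\rho\Lambda^{-\nu}=\rho+\nu h\Lambda^{-1}$ gives
\[
\Lambda^\nu(4D\rho D+4i\nu hD)\Lambda^{-\nu}=4D\rho D+4i\nu hD\Lambda^{-1}.
\]
The unbounded first order term has disappeared, which is the purpose of the multiplier. Applying $\Lambda^\nu$ to \eqref{e:w}, we obtain
\begin{equation}\label{e:zeq}
(4D\rho D+h^2R^\flat+hL+R^\sharp)z=h\Lambda^\nu G,\qquad L=4i\nu D\Lambda^{-1}+h[\Lambda^\nu,R^\flat]\Lambda^{-\nu}.
\end{equation}
Modulo $O(h^{1/4})$, the symbol of $L$ is
\[
\beta=\nu\,\frac{4i\sigma+\p_\rho r^\flat}{1+i\sigma}.
\]
For $|\rho|\le3\delta$ and $(y,\eta)$ in a compact set, it is bounded uniformly in $\sigma$, $h$ and $\delta$.

\subsection{The commutator identity}

Introduce the vector fields
\[
\sH=H_{r_0}-(4\sigma^2+r_1)\p_\sigma,\qquad
\sH^\flat=H_{r^\flat}-(4\sigma^2+\p_\rho r^\flat)\p_\sigma ,
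\]
where the Hamilton fields are taken in $(y,\eta)$ only, and $\rho$ is a parameter. Since
\[
\sH=H_{r_0}+(4+r_1\theta^2)\p_\theta,
\]
the field $\sH$ is smooth on $\cP$ and transversal to $\{\sigma=\infty\}$. Its integral curves over a trajectory $\gamma$ of $H_{r_0}$ are given by
\begin{equation}\label{e:riccati}
\sigma=\frac{J'}{4J},\qquad J''+4r_1(\gamma(s))J=0,\quad J\not\equiv0 .
\end{equation}
They pass through $\infty$ exactly at the zeros of $J$. By \eqref{e:rflat}, $\sH^\flat=\sH+O(\delta^{1/2})$ for $|\rho|\le3\delta$, as vector fields on compact subsets of $\cP$.

\begin{proposition}\label{p:comm}
Let $\alpha\in C_c^\infty(\overline\cP)$ be real. Put $a=\alpha^2$, $\alpha_\pm=\alpha|_{\sigma=\pm\infty}$ and $c_\nu=2\Gamma(\nu+1)^2/\pi$. Then
\begin{align*}
\big\langle\Op(-\sH^\flat a-2a\Im\beta)z,z\big\rangle
={}&c_\nu h^{2\nu+1}\big(\|\Op(\alpha_+)f\|^2-\|\Op(\alpha_-)f\|^2\big)\\
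&-2\Im\big\langle\Op(\alpha)\Lambda^\nu G,\Op(\alpha)z\big\rangle\\
&+O(h^{1/8})\|\Op(\varphi)z\|^2+O(h^\infty).
\end{align*}
\end{proposition}

\begin{proof}
Let $A=\Op(\alpha)^2$, with value $A(\sigma)$ at $\sigma$. We pair \eqref{e:zeq} with $Az$ and take imaginary parts; inner products are linear in the first argument.

Let $Z(\sigma)=(2\pi h)^{-1/2}\int e^{-i\rho\sigma/h}z\,d\rho$. It is smooth in $\sigma$, since $w$ has compact support in $\rho$. By \eqref{e:volterra}, near $\rho=0$ the function $w$ equals $\rho_+^\nu f$ plus $\rho_+^{\nu+1}$ times a smooth function of $\sqrt\rho$. Hence, for fixed $h$ and in a Sobolev space on $Y$ of large negative order,
\[
\sigma Z(\sigma)=-i(2\pi)^{-1/2}\Gamma(\nu+1)h^{\nu+\frac12}f+O(|\sigma|^{-1}),\qquad
\p_\sigma(\sigma Z)=O(\sigma^{-2})
\]
as $\sigma\to\pm\infty$. The operator $4D\rho D$ acts on $Z$ as $4ih\,\sigma\p_\sigma\sigma$. Integrating by parts,
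\[
\Im\langle4D\rho Dz,Az\rangle
=2h\Big[\langle A\sigma Z,\sigma Z\rangle\Big]_{-\infty}^{+\infty}-2h\int\langle\sigma^2(\p_\sigma A)Z,Z\rangle\,d\sigma .
\]
The first term is $\frac h2$ times the trace term in the statement. The function $\sigma^2\p_\sigma\alpha$ is smooth on $\overline\cP$, so the second term is $\frac h2\langle\Op(-4\sigma^2\p_\sigma a)z,z\rangle$ with a remainder of order $h^2$.

Since $R^\flat$ is symmetric, we also have, with remainders of order $h^{5/4}$,
\begin{align*}
\Im\langle h^2R^\flat z,Az\rangle&=\tfrac1{2i}\langle[A,h^2R^\flat]z,z\rangle
\equiv\tfrac h2\big\langle\Op(H_{r^\flat}a-\p_\rho r^\flat\,\p_\sigma a)z,z\big\rangle,\\
\Im\langle hLz,Az\rangle&\equiv h\langle\Op(a\Im\beta)z,z\rangle .
\end{align*}
By \eqref{e:sharp}, the term containing $R^\sharp$ is a remainder of order $h^{9/8}$. The sum of these four contributions is $h\Im\langle\Lambda^\nu G,Az\rangle$. Multiplying by $2/h$ gives the result.
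\end{proof}

\section{Propagation of regularity from the boundary}\label{s:prop}

\subsection{Regular points}

From now on $h$ runs through the numbers $2^{-j}$, $j\in\mathbb N$. We call a family $c(h)\ge0$ \emph{$m$-summable} if $\sum_hh^{-2m}c(h)^2<\infty$.

Recall the dyadic description of microlocal Sobolev regularity for a fixed distribution $U$. If $U$ is $H^m$ on the support of a compactly supported symbol $b$ that vanishes near the zero section, then $\|\Op(b)U\|$ is $m$-summable. Conversely, if this norm is $m$-summable and $b$ does not vanish on $\{\lambda q:1\le\lambda\le2\}$, then $U$ is $H^m$ at the covector $q$.

\begin{definition}
A point of $\overline\cP$ is \emph{$m$-regular} if $\|\Op(\alpha)z\|$ is $m$-summable for some $\delta>0$ and some $\alpha\in C_c^\infty(\overline\cP)$ that does not vanish at the point. A covector $q\in T^*Y\setminus0$ is $m$-regular if $(q,\sigma)$ is $m$-regular for all $\sigma\in[-\infty,+\infty]$.
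\end{definition}

Both conditions are open. Every compact set is $m$-regular for $m$ sufficiently negative.

If $\delta$ is replaced by $\delta'\le\delta/2$, then $z$ is replaced by $\Lambda^\nu\kappa(\rho/\delta')\Lambda^{-\nu}z$, and this operator is pseudodifferential with a bounded symbol. A partition of unity and elliptic parametrices therefore give the following fact, which we use freely: \emph{if $\alpha$ is supported in the set of $m$-regular points, then $\|\Op(\alpha)z\|$ is $m$-summable for all sufficiently small $\delta$.}

We write interior covectors as $\sigma\,d\rho+\eta\cdot dy$. They are null when $4\rho\sigma^2+r=0$.

\begin{lemma}\label{l:source}
Suppose $u$ is $H^m$ at every null covector with $\rho\in[\delta,2\delta]$ and $(y,\eta,\sigma)\in\supp\alpha$. Then $\|\Op(\alpha)\Lambda^\nu G\|$ is $m$-summable. If there is no such covector, this norm is $O(h^\infty)$.
\end{lemma}

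\begin{proof}
By \eqref{e:w}, $\Op(\alpha)\Lambda^\nu G$ is obtained from the fixed distribution $\rho^\nu v$ by an operator microlocalized in $[\delta,2\delta]\times\supp\alpha$. This distribution is smooth at non-null covectors. These include a conic neighborhood of $\pm d\rho$, so the part of $\alpha$ where $|\sigma|$ is large contributes $O(h^\infty)$. What remains is a compactly supported symbol, to which the dyadic description applies.
\end{proof}

\begin{lemma}\label{l:cons}
Let $q\in T^*Y\setminus0$, and suppose that all positive multiples of $q$ are $m$-regular. Then:
\begin{enumerate}
\item $u$ is $H^m$ at all interior covectors with $\rho$ small and $(y,\eta)$ near $q$;
\item $f$ is $H^{m-\nu-1/2}$ at $q$.
\end{enumerate}
If all non-zero covectors at $y\in Y$ are $m$-regular, then $u\in L^2_xH^{m-\nu/2}_y$ near $y$.
\end{lemma}

\begin{proof}
Choose $\varphi$ supported in the $m$-regular set and equal to $1$ near $\{\lambda q:1\le\lambda\le2\}$. Take $\delta$ small. Then $\|\Op(\varphi)w\|\le\|\Op(\varphi)z\|$ is $m$-summable. This proves (1), since $w=x^{\nu-1/2}u$ for $0<\rho<\delta$.

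For (2), decrease $\delta$ so that (1) applies for $\rho\le2\delta$. Use Proposition \ref{p:comm} with $\alpha=\varphi_0(y,\eta)\vartheta(\sigma)$. Here $\varphi_0$ is real, equals $1$ on $\{\lambda q:1\le\lambda\le2\}$ and is supported close to that set, while $\vartheta$ equals $1$ near $+\infty$ and $0$ near $-\infty$. We get
\[
h^{2\nu+1}\|\Op(\varphi_0)f\|^2\le C\|\Op(\varphi)z\|^2+C\|\Op(\alpha)\Lambda^\nu G\|^2+O(h^\infty),
\]
and Lemma \ref{l:source} gives (2).

For the last statement, choose $\varphi=1$ on $\{1\le|\eta|\le2\}$ over a neighborhood of $y$. By Lemma \ref{l:hardy},
\[
\|\kappa(x^2/\delta)\Op(\varphi)u\|^2_{L^2(dx\,dy)}=\tfrac12\|\rho^{-\nu/2}\Op(\varphi)w\|^2\le Ch^{-\nu}\|\Op(\varphi)z\|^2 .
\]
The claim follows by Littlewood--Paley theory on $Y$.
\end{proof}

\subsection{Elliptic and propagation estimates}

\begin{lemma}\label{l:ell}
If $r_0(q)\ne0$ and $q$ is $(m-\frac1{16})$-regular, then $(q,\sigma)$ is $m$-regular for every finite $\sigma$.
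\end{lemma}

\begin{proof}
Take $\alpha,\alpha'$ supported close to $(q,\sigma)$, with $\alpha'=1$ near $\supp\alpha$. For small $\delta$, the symbol $4\rho\sigma^2+r^\flat$ is bounded away from zero on $[-3\delta,3\delta]\times\supp\alpha'$, and $z$ is $O(h^\infty)$ away from $[0,2\delta]$. An elliptic parametrix applied to \eqref{e:zeq}, together with \eqref{e:sharp}, gives
\[
\|\Op(\alpha)z\|\le Ch^{1/4}\|\Op(\varphi)z\|+Ch\|\Op(\alpha')\Lambda^\nu G\|+O(h^\infty).
\]
The first term on the right is $m$-summable, and the second is $O(h^\infty)$ by Lemma \ref{l:source}.
\end{proof}

\begin{proposition}\label{p:tube}
Let $\Gamma:[0,S]\to\cP$, $S\ge0$, be an integral curve of $\sH$ or of $-\sH$. Assume that its projection to $T^*Y$ is injective and consists of $(m-\frac1{16})$-regular covectors. Assume one of the initial conditions:
\begin{itemize}
\item[(i)] $\Gamma(0)$ has finite $\sigma$ and is $m$-regular;
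\item[(ii)] $\Gamma(0)=(q,\infty)$, and $f$ is $H^{m-\nu-1/2}$ at $q$.
\end{itemize}
Assume also one of the following:
\begin{itemize}
\item[(A)] $u$ is $H^m$ at all null covectors with $\rho>0$ small and $(y,\eta)$ near the projection of $\Gamma$;
\item[(B)] $S=0$ and \textup{(ii)} holds.
\end{itemize}
Then every point of $\overline\cP$ lying over $\Gamma(S)$ is $m$-regular.
\end{proposition}

\begin{proof}
\step{1} We construct the commutant. Let $\pm\sH$ be the field in question. Choose coordinates $(s,\zeta)$ near $\Gamma$ in which $\pm\sH=\p_s$ and $\Gamma=\{\zeta=0,\ 0\le s\le S\}$. In case (ii), arrange that $\{s=0\}$ is a piece of $\{\sigma=\infty\}$. For $\epsilon>0$ small and $M$ large set
\[
\Phi=\frac s{S+\epsilon}+\frac{|\zeta|^2}{\epsilon^2},\qquad\alpha=\chi_0(s)F(1-\Phi),
\]
where $F(\tau)=e^{-M/\tau}$ for $\tau>0$ and $F(\tau)=0$ otherwise. In case (i), $\chi_0$ is smooth, vanishes for $s\le-\epsilon$ and equals $1$ for $s\ge0$. In case (ii), $\chi_0$ is the indicator function of $\{s>0\}$.

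In both cases $\alpha\in C_c^\infty(\overline\cP)$, and $\alpha$ is supported within $O(\epsilon)$ of $\Gamma$. It is positive over $\Gamma(S)$. The one exception is case (ii) with $S=0$, where $\alpha$ is positive at only one of the two points $(q,\pm\infty)$; the other is obtained by choosing the opposite sign of $\sH$.

On $\supp\alpha$ we have $|d\Phi|\le C/\epsilon$, so for $|\rho|\le3\delta$
\begin{equation}\label{e:delta}
\pm\sH^\flat\Phi\ge\frac1{2(S+\epsilon)}\qquad\text{provided}\qquad\delta^{1/2}\le\frac{c\,\epsilon}{S+\epsilon},
\end{equation}
with $c>0$ independent of $\epsilon$. Also $1-\Phi\le2$ there, so $F'(1-\Phi)\ge\frac M4F(1-\Phi)$. Since $\beta$ is bounded, for large $M$ the function $a=\alpha^2$ satisfies
\begin{equation}\label{e:pos}
\pm(-\sH^\flat a-2a\Im\beta)\ge2a-e^2\qquad\text{for }|\rho|\le3\delta .
\end{equation}
In case (i), the real symbol $e\in C_c^\infty(\overline\cP)$ accounts for the derivative of $\chi_0$ and is supported within $O(\epsilon)$ of $\Gamma(0)$. In case (ii), $e=0$.

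\step{2} We derive the estimate. Multiply \eqref{e:pos} by the square of a cutoff in $\rho$ that is supported in $(-3\delta,3\delta)$ and equals $1$ near $[0,2\delta]$. Inserting this cutoff changes $z$ by $O(h^\infty)$. Then apply the sharp G{\aa}rding inequality and Proposition \ref{p:comm}.

Wherever $\Gamma$ crosses $\{\sigma=\infty\}$ with $s>0$, the function $\alpha$ is continuous on $\cP$, so the two trace terms cancel. The only remaining trace term comes from the jump at $s=0$ in case (ii). Call this jump $\alpha_0$, and put $\alpha_0=0$ in case (i). It is supported near $q$, away from the projections of the other crossings, so the cross terms are $O(h^\infty)$. Using Cauchy--Schwarz on the term with $G$, we obtain
\begin{equation}\label{e:tube}
\begin{aligned}
\|\Op(\alpha)z\|^2\le C\Big(&\|\Op(e)z\|^2+h^{2\nu+1}\|\Op(\alpha_0)f\|^2+\|\Op(\alpha)\Lambda^\nu G\|^2\\
&+h^{1/8}\|\Op(\varphi)z\|^2\Big)+O(h^\infty).
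\end{aligned}
\end{equation}

\step{3} We fix the parameters. Choose $\varphi$ supported in the $(m-\frac1{16})$-regular set and equal to $1$ near the projection of $\Gamma$. For $\epsilon$ and $\delta$ small, the first, second and fourth terms on the right of \eqref{e:tube} have finite sums against $h^{-2m}$, by the hypotheses.

Under (A), fix $\epsilon$ first and then take $\delta$ small. The third term is then summable by Lemma \ref{l:source}.

Under (B), the restriction in \eqref{e:delta} does not involve $\epsilon$, and $e=0$. So we may fix $\delta$ first. On $\supp\alpha$ we have $|\sigma|\ge c'/\epsilon$. For small $\epsilon$ there is then no null covector with $\rho\in[\delta,2\delta]$ over $\supp\alpha$, and the third term is $O(h^\infty)$.

In both cases $\|\Op(\alpha)z\|$ is $m$-summable.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}

Put $m=s+\nu+\frac12$. In each step we start from a very negative order of regularity and raise it by $\frac1{16}$ at a time, through orders $m'\le m$.

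\step{1} \emph{The interior.} Let $q$ lie over $O$, with $r_0(q)\ne0$. If $q$ is $(m'-\frac1{16})$-regular, then it is $m'$-regular: Lemma \ref{l:ell} treats finite $\sigma$, and Proposition \ref{p:tube} in case (B) treats $\sigma=\pm\infty$. So all such $q$ are $m$-regular.

By Lemma \ref{l:cons}(1), $u$ is $H^m$ on any light ray that meets $O$, at interior points close to the reflection point. By (V1) it is $H^m$ along the whole ray. Every light ray through $\cU$ meets $O$, and $P$ is elliptic at non-null covectors. Hence $u\in H^m_\loc(\cU\cap X^\circ)$.

\step{2} \emph{Non-null covectors over $\cU\cap Y$.} Consider a relatively compact open set of covectors over $\cU\cap Y$ on which $r_0\neq0$, and suppose they are all $(m'-\frac1{16})$-regular. By Lemma \ref{l:ell}, all points over this set with finite $\sigma$ are $m'$-regular. Since $\sH$ is transversal to $\{\sigma=\infty\}$, each point with $\sigma=\infty$ is the end of a short integral curve that starts at such a point. Condition (A) holds by Step 1. Proposition \ref{p:tube} shows that the whole set is $m'$-regular, and by induction it is $m$-regular.

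\step{3} \emph{Null covectors over $\cU\cap Y$.} Let $r_0(q)=0$. Choose a compact neighborhood $B\subset\cU$ of the base point of $q$, and a compact $K\subset O$ met by all light rays that meet $B$. Let $\gamma_I$ be a compact segment of the trajectory of $H_{r_0}$ through $q$ that contains $q$ and all points of this trajectory lying over $K$. Such a segment exists, and is injective, because $t$ is strictly monotone and surjective along the trajectory.

By Lemma \ref{l:jacobi}(1) and Step 1, condition (A) holds for every integral curve of $\pm\sH$ over $\gamma_I$. By Lemma \ref{l:jacobi}(2) and \eqref{e:riccati}, every point of $\cP$ over $\gamma_I$ is the end of such a curve that starts at a point $(q',\infty)$ with $q'$ over $K$. There condition (ii) holds, since $K\subset O$.

Thus, if all covectors of $\gamma_I$ are $(m'-\frac1{16})$-regular, Proposition \ref{p:tube} shows that they are all $m'$-regular. By induction, $q$ is $m$-regular.

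\smallskip
Every non-zero covector over $\cU\cap Y$ is now known to be $m$-regular. The two remaining assertions of the theorem follow from Lemma \ref{l:cons}, since $m-\nu-\frac12=s$ and $m-\frac\nu2=s+\frac{\nu+1}2$. \qed

\section{Stable reconstruction and smearing kernels}\label{s:apps}

\subsection{Waves that the boundary does not see}

\begin{lemma}\label{l:beam}
Let $p\in X^\circ$, and suppose that some light ray through $p$ misses the compact set $K\subset Y$. Then there are smooth solutions $u_\ell$, $\ell\to\infty$, with these properties:
\begin{itemize}
\item $u_\ell(p)\to1$, and $\|u_\ell\|_{L^2(X_T)}=O(1)$ for each $T$;
\item the $H^1$ norm of $u_\ell$ on any fixed neighborhood of $p$ is at least $c\ell$ for large $\ell$, with $c>0$;
\item $\gamma_+u_\ell=O(\ell^{-\infty})$ in $C^\infty$ of a neighborhood of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Solve the eikonal equation near $p$ with a real phase $\Psi$ such that $d\Psi(p)$ is the covector of the ray. On a short slab $|t-t(p)|<2\epsilon$, the transport equations give functions
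\[
U_\ell=e^{i\ell\Psi}\big(b+O(\ell^{-1})\big),\qquad b(p)=1,\qquad PU_\ell=O(\ell^{-\infty}),
\]
supported in an arbitrarily thin tube around the ray. Let $\vartheta(t)$ equal $0$ for $t<t(p)-\epsilon$ and $1$ for $t>t(p)-\epsilon/2$. Put $F_\ell=[P,\vartheta]U_\ell$ and $u_\ell=EF_\ell$. These are smooth solutions by Theorem \ref{t:vasy} and Lemma \ref{l:exp}.

Near $p$ we have $E_-F_\ell=0$ and $E_+F_\ell=U_\ell+O(\ell^{-\infty})$. Also $\|F_\ell\|_{H^{-N}}=O(\ell^{1-N})$ for each $N\ge0$. The case $N=1$ bounds $u_\ell$ in $L^2_\loc(X)$. This proves the first two properties.

The set $K$ lies in a bounded time interval. So if the tube is thin, there is a closed conic neighborhood of the graph of $d\Psi$ over the supports of the $F_\ell$ whose light rays all miss a neighborhood of $K$. Choose a pseudodifferential operator $A$, compactly supported in $X^\circ$ and microlocalized in this cone, with $F_\ell=AF_\ell+O(\ell^{-\infty})$. By (V2), the closed graph theorem and Lemma \ref{l:exp}, the map $F\mapsto\gamma_+EAF$ is continuous from $H^{-N}$ to $C^\infty$ near $K$, for every $N$. The third property follows.
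\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Assume (1) and put $s=\frac{1-\nu}2$. Let $\cU'\Subset\cU$ be an open neighborhood of $\supp\psi$, and choose an open set $O'\Subset O$ that captures $\cU'$.

Let $\cE^0$ be the closure of $\cE$ in $L^2_\loc(X)$. By Lemma \ref{l:cacc} with $m=0$ and Lemma \ref{l:exp}, its elements are Dirichlet solutions, and $\gamma_+$ is continuous from $\cE^0$ to distributions on $Y$. Hence
\[
\mathcal Y^s=\{u\in\cE^0:\gamma_+u\in H^s_\loc(O')\}
\]
is a Fr\'echet space. By Theorem \ref{t:reg}, each $u\in\mathcal Y^s$ is in $H^1_\loc(\cU'\cap X^\circ)$ and in $L^2_xH^1_y$ near $\cU'\cap Y$. By Lemma \ref{l:cacc}, $\psi u\in H^1(X)$. The map $u\mapsto\psi u$ is closed, hence continuous from $\mathcal Y^s$ to $H^1(X)$. This gives \eqref{e:main} for any $\chi\in C_c^\infty(O)$ equal to $1$ on $O'$. So (1) implies (2), and clearly (2) implies (3).

Assume (3). Given a compact set $B\subset\cU$, take $\psi=1$ near $B$ and let $K=\supp\chi$. Suppose a light ray met $B$ but not $K$. It would pass through a point $p\in X^\circ$ near which $\psi=1$. The solutions of Lemma \ref{l:beam} would then make the left side of the estimate unbounded while the right side stayed bounded. This proves (1).

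Finally, consider exact AdS, with $g=(\cos\varrho)^{-2}(dt^2-d\varrho^2-\sin^2\!\varrho\,d\omega^2)$ and $0\le\varrho<\frac\pi2$. Let $Y_l$ be an $L^2$-normalized spherical harmonic of degree $l$, and put $\Delta=\frac d2+\nu$. Then
\[
\phi_l=e^{-i(\Delta+l)t}(\cos\varrho)^\Delta(\sin\varrho)^lY_l(\omega)
\]
solves the Klein--Gordon equation. The corresponding $u_l$ satisfies
\[
\|u_l\|^2_{L^2(X_T)}\asymp\int_0^{\pi/2}(\cos\varrho)^{2\nu+1}(\sin\varrho)^{2l+d-1}\,d\varrho\asymp l^{-\nu-1}.
\]
Taking one time derivative gives $\|u_l\|_{H^1(X_1)}\ge c\,l^{(1-\nu)/2}$. On the other hand $\|\chi\gamma_+u_l\|_{H^{s'}}=O(l^{s'})$ for every $s'$ and $\chi$. So \eqref{e:main} with $\psi=1$ on $X_1$ fails for every exponent $s'<\frac{1-\nu}2$. \qed

\subsection{Proof of Theorem \ref{t:global}}

\step{1} \emph{Stability.} Suppose that $O$ captures $X$, and apply \eqref{e:main} with $\psi=1$ on $X_1$. By (V3) the inclusion $\cE\to L^2(X_T)$ is compact, so the kernel of $\chi\gamma_+$ on $\cE$ is finite dimensional. These kernels decrease as the set $\{\chi=1\}$ grows to exhaust $O$, and their intersection is $\cN$. We may therefore enlarge $\chi$ so that the kernel equals $\cN$.

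If the estimate in (1) were false, there would be unit vectors $u_n\perp\cN$ in $\cE$ with $\chi\gamma_+u_n\to0$ in $H^{(1-\nu)/2}$. Any weak limit point lies in $\cN\cap\cN^\perp=\{0\}$. So $u_n\to0$ in $L^2(X_T)$, which contradicts \eqref{e:main}. Elements of $\cN$ are smooth by Theorem \ref{t:reg} for all $s$, together with Lemmas \ref{l:cacc} and \ref{l:exp}.

\step{2} \emph{Static metrics.} Let $X=\rr\times\Sigma$ and $g=n^2dt^2-g_\Sigma$, where $n$ and $g_\Sigma$ do not depend on $t$, and $(\Sigma,g_\Sigma)$ is asymptotically hyperbolic. Then $\phi\mapsto\p_t\phi$ preserves smooth solutions whose boundary value vanishes on $O$. So it acts on the finite dimensional space $\cN$.

If $\cN\ne\{0\}$, there is an eigenvector $\phi=e^{\lambda t}\phi_0$. It satisfies
\[
n^{-1}\dv_{g_\Sigma}(n\nabla\phi_0)=\big(\lambda^2n^{-2}+\nu^2-\tfrac{d^2}4\big)\phi_0 .
\]
Since $n^{-1}$ and $|\nabla\log n|$ are bounded, $|\Delta_{g_\Sigma}\phi_0|\le C(|\phi_0|+|\nabla\phi_0|)$. By \eqref{e:volterra}, $\phi_0$ vanishes to infinite order on a non-empty open subset of $\p\Sigma$. Mazzeo's unique continuation theorem at infinity \cite{M} states that, on a connected asymptotically hyperbolic manifold, a function with these two properties is zero. Hence $\cN=\{0\}$.

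\step{3} \emph{Smearing kernels.} Suppose that $O$ captures $X$ and $\cN=\{0\}$. Every light ray meets the compact set $\{t=0\}$, so some open $O'\Subset O$ captures $X$. Take $\chi\in C_c^\infty(O)$ as in (1), with $\chi=1$ on $O'$. Fix $p\in X^\circ$ and a large $s$. By Theorem \ref{t:reg} and the closed graph theorem, $u\mapsto u(p)$ is continuous on $\mathcal Y^s$. Combining this with (V3) and part (1), every smooth solution satisfies
\[
|u(p)|\le C\|\chi\gamma_+u\|_{H^s}+C\|u\|_{L^2(X_T)}\le C'\|\chi\gamma_+u\|_{H^s}.
\]
The Hahn--Banach theorem provides a smearing kernel supported in $\supp\chi$, a set that does not depend on $p$.

Conversely, suppose that all points have kernels supported in a compact set $K\subset O$. If a light ray missed $K$, then Lemma \ref{l:beam} at one of its interior points $p$ would give both $u_\ell(p)\to1$ and $\langle\mathcal K_p,\gamma_+u_\ell\rangle\to0$, which is impossible. So $O$ captures $X$. By Step 1 the elements of $\cN$ are then smooth, and the kernels show that they vanish. \qed

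\end{document}
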